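\documentclass[11pt]{amsart}

\usepackage{amssymb}

\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rq}{Remark}

\newcommand{\Ka}{K_\alpha}
\newcommand{\Dq}{\partial_q}
\newcommand{\Cm}{{\mathcal C}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\TP}{{\rm TP}}
\newcommand{\STP}{{\rm STP}}
\newcommand{\SR}{{\rm SR}}

\begin{document}
\baselineskip=18pt

\title[A Cauchy kernel and Rolle's theorem]{Strict total positivity of a Cauchy kernel via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's theorem on the total positivity of the kernel $1/(x^2+2\cos(\pi\alpha)xy+y^2)$. The main step is an induction on the number of zeroes, based on Rolle's theorem for a $q$-derivative with $\vert q\vert=1$. It handles finite and infinite orders together, and uses nothing deeper than the argument principle. It also shows that the kernel is strictly totally positive of order $n$ for every $\alpha<1/n$, as conjectured by Simon.
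\end{abstract}

\maketitle

\section{Introduction}

For $m\ge 1$, let $\Cm$ be the convex cone of all $X=(x_1,\ldots,x_m)$ such that $0<x_1<\cdots<x_m$. The minors of size $m$ of a real kernel $K$ on $(0,+\infty)\times(0,+\infty)$ are the numbers
$$D_m(X,Y)\;=\;\det\left[K(x_i,y_j)\right]_{1\le i,j\le m},\qquad X,Y\in\Cm.$$
Following Karlin \cite{K}, we write $K\in\TP_n$ (total positivity of order $n$) when all minors of size at most $n$ are non-negative, and $K\in\STP_n$ (strict total positivity) when they are positive. We write $K\in\SR_n$ (sign-regularity) when none of the functions $D_1,\ldots,D_n$ takes both a positive and a negative value. The index $\infty$ means that the property holds at every order. Clearly $\STP_n\Rightarrow\TP_n\Rightarrow\SR_n$. This note deals with the Cauchy kernel
$$\Ka(x,y)\;=\;\frac{1}{x^2+2\cos(\pi\alpha)xy+y^2},\qquad \alpha\in[0,1),$$
and with the condition
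\begin{equation}
\label{Cond}
\alpha\in\{1/2,1/3,\ldots,1/n\}\quad\mbox{or}\quad\alpha<1/n.
\end{equation}
Its purpose is to give an elementary and self-contained proof of the following result.

\begin{Theo}
{\em (a)} $\Ka\in\STP_\infty\,\Leftrightarrow\,\Ka\in\SR_\infty\,\Leftrightarrow\,\alpha\in\{0\}\cup\{1/2,1/3,\ldots\}.$

\noindent
{\em (b)} Let $n\ge 2$. The properties $\Ka\in\TP_n$ and $\Ka\in\SR_n$ are equivalent, and they imply \eqref{Cond}.

\noindent
{\em (c)} Let $n\ge 2$. If \eqref{Cond} holds, then $\Ka\in\STP_n$.
\end{Theo}

This is the main theorem of Simon \cite{S1}, except that Part (c) is stated there under the stronger assumption $\alpha\le 1/n\wedge 1/(n^2-n-6)_+$, the range $\alpha<1/n$ being left as a conjecture. In \cite{S1}, Part (a) comes from Schoenberg's characterization of P\'olya frequency densities and a factorization into Gamma variables. Part (b) comes from Fourier inversion and the evaluation of a determinant of partial derivatives. Part (c) requires Karlin's criterion for extended total positivity and Propp's expansion of the Izergin-Korepin determinant over alternating sign matrices.

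The closest later work is \cite{S2}, where Simon proves that $\Ka\in\TP_n$ for all $\alpha<1/n$. He writes $\Ka$ as a composition of two positive stable kernels, factorizes the stable law into infinitely many Beta laws, establishes a local limit theorem for this product, and concludes with a theorem of Karlin applied to $(x-y)_+^{1/\alpha-2}$. The necessary condition is quoted from \cite{S1}, and the strict inequalities are left open - see Remark 2 (b) in the arXiv version of \cite{S2}. We are not aware of a previous proof of Part (c) in the above form.

Our argument for Part (c) is modelled on the classical way of counting the zeroes of $\sum c_j(x+y_j)^{-p}$: divide by one of the summands, differentiate, and apply Rolle's theorem. This removes one term and changes $p$ into $p+1$. The device is familiar from Sylvester's rule of signs - see Section 3 in \cite{R}, and also \cite{BJ} for real exponents - and it settles the case $\alpha=0$. We observe that it works for $\alpha>0$ as well, once powers and derivatives are replaced by their $q$-analogues with $q=e^{\ii\pi\alpha}$, because $1/\Ka$ is the $q$-analogue of $(x+y)^2$. The appropriate form of Rolle's theorem follows from a standard use of the argument principle. The idea that a difference with imaginary step acts on zeroes like a derivative is an old one, for which we refer to \cite{dB, KTV}. A Rolle theorem for polynomials and real $q$ can be found in \cite{L}.

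We prove Part (b) in Section 2. The obstruction is the product of Chebyshev polynomials discovered in \cite{S1}, and our computation is a shortened form of Section 3.2 therein, in which only the leading term is kept. Part (c) is proved in Section 3, and Part (a) follows at once. Throughout, $D_m$ refers to the kernel $\Ka$ and we set
$$\theta\;=\;\pi\alpha,\qquad q\;=\;e^{\ii\theta},\qquad U_k\;=\;\frac{\sin k\theta}{\sin\theta},$$
with $U_k=k$ if $\alpha=0$.

\section{Proof of part {\rm (b)}}

The equivalence between $\TP_n$ and $\SR_n$ is a consequence of the next lemma, which will also fix the signs in Part (c).

\begin{Lemm}
\label{Sign}
For every $m\ge 1$, the function $D_m$ takes a positive value.
\end{Lemm}

\begin{proof}
Take $X=(t,t^2,\ldots,t^m)$ with $t>1$. As $t\to+\infty$, the matrix with entries
$$x_ix_j\,\Ka(x_i,x_j)\;=\;\frac{1}{t^{i-j}+t^{j-i}+2\cos\theta}$$
tends to a positive multiple of the identity. Hence $D_m(X,X)>0$ for $t$ large.
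\end{proof}

Suppose now that \eqref{Cond} fails. Then $m-1<1/\alpha<m$ for some $m\in\{2,\ldots,n\}$. Since $(m-1)\theta<\pi<m\theta<2\pi$, the numbers $U_1,\ldots,U_{m-1}$ are positive and $U_m$ is negative. Fix $X,Y\in\Cm$ and set $z_i=-1/x_i$, so that $z_1<\cdots<z_m$. For small $\eps>0$, the generating function of the Chebyshev polynomials gives
$$x_i^2\,\Ka(x_i,\eps y_j)\;=\;\sum_{k\ge 0}U_{k+1}\,\eps^k z_i^k y_j^k.$$
Truncate this series after the index $N=m(m-1)/2$ and apply the Cauchy-Binet formula. Up to an error $O(\eps^{N+1})$, the quantity $(x_1\cdots x_m)^2D_m(X,\eps Y)$ equals
$$\sum_{0\le k_1<\cdots<k_m\le N}\eps^{k_1+\cdots+k_m}\,U_{k_1+1}\cdots U_{k_m+1}\,\det\big[z_i^{k_j}\big]\det\big[y_i^{k_j}\big].$$
The exponent of $\eps$ exceeds $N$ unless $(k_1,\ldots,k_m)=(0,\ldots,m-1)$, in which case both determinants are of Vandermonde type. Therefore
$$(x_1\cdots x_m)^2\,D_m(X,\eps Y)\;=\;\eps^N\,U_1\cdots U_m\prod_{i<j}(z_j-z_i)(y_j-y_i)\;+\;O(\eps^{N+1}).$$
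This is negative for $\eps$ small, whence $\Ka\not\in\TP_n$. \qed

\section{Proof of parts {\rm (a)} and {\rm (c)}}

\subsection{Rolle's theorem in a sector}

Let $Z(f)\le\infty$ be the number of distinct zeroes of a function $f$ on $(0,+\infty)$. If $f$ is a rational function with real coefficients, its $q$-derivative is
$$\Dq f(x)\;=\;\frac{f(qx)-f(q^{-1}x)}{(q-q^{-1})x}\;=\;\frac{{\rm Im}\,f(qx)}{x\sin\theta},\qquad x>0,$$
with the convention $\Dq f=f'$ if $\alpha=0$. Introduce the closed sector
$$S\;=\;\{re^{\ii t},\;r\ge 0,\;\vert t\vert\le\theta\}.$$

\begin{Lemm}
\label{Rolle}
Let $f$ be a rational function with real coefficients, having no pole in $S$ or at infinity. Then $Z(f)\le Z(\Dq f)+1$.
\end{Lemm}

\begin{proof}
For $\alpha=0$ this is Rolle's theorem, so that we may assume $\alpha>0$ and $Z(\Dq f)<\infty$. Then $f$ is not constant. Moreover, since $f(\bar z)=\overline{f(z)}$, it is real at only finitely many points of $\partial S\cup\{\infty\}$. Hence, for $c>0$ small enough, the function $g=f-c$ does not vanish on $\partial S\cup\{\infty\}$ and, by the open mapping theorem at each positive zero of $f$, it has at least $Z(f)$ zeroes in the interior of $S$.

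Let $\varphi(x)$ be a continuous determination of $\arg g(qx)$ on $[0,+\infty]$. Apply the argument principle to $g$ on $S\cap\{\vert z\vert\le R\}$ and let $R\to+\infty$. The contribution of the circular arc tends to zero because $g(\infty)$ is finite and non-zero. By symmetry, each of the two rays contributes $\varphi(0)-\varphi(\infty)$. This yields
$$\varphi(0)-\varphi(\infty)\;\ge\;\pi Z(f).$$
Consequently, at least $Z(f)-1$ multiples of $\pi$ lie strictly between $\varphi(\infty)$ and $\varphi(0)$. Each of them is the value of $\varphi$ at some $x\in(0,+\infty)$. At such a point $f(qx)$ is real, that is $\Dq f(x)=0$.
\end{proof}

\subsection{Quotients of $q$-powers}

For every integer $p\ge 1$, the $q$-analogue of $(x+y)^p$ is
$$P_p(x,y)\;=\;(q^{p-1}x+y)(q^{p-3}x+y)\cdots(q^{1-p}x+y).$$
Conjugation permutes the $p$ factors, so that this polynomial has real coefficients. It is positive for $x,y>0$ as soon as $(p-1)\alpha<1$, and we have $\Ka=1/P_2$. We will need two further facts.

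\smallskip

(i) If $p\alpha=1$, then $P_p(x,y)=x^p+y^p$. Indeed, the numbers $-q^{p-1},-q^{p-3},\ldots,-q^{1-p}$ are then the $p$ distinct roots of $w^p=-1$.

(ii) If $p\alpha<1$, then $P_p(z,y)\neq 0$ for all $z\in S$ and $y>0$. Indeed, for $\vert k\vert\le p-1$ the number $q^kz$ is zero or has an argument in $[-p\theta,p\theta]\subset(-\pi,\pi)$, and hence differs from $-y$.

\smallskip

The next lemma is the usual rule for the $q$-derivative of a quotient of $q$-shifted factorials.

\begin{Lemm}
\label{Quot}
Let $p\ge 2$ with $p\alpha<1$, and $a,b>0$. For every $x>0$, one has
$$\Dq\left(\frac{P_p(x,a)}{P_p(x,b)}\right)\;=\;(b-a)\,U_p\,\frac{P_{p-1}(x,a)}{P_{p+1}(x,b)}\cdot$$
\end{Lemm}

\begin{proof}
For $\alpha=0$, differentiate $((x+a)/(x+b))^p$. For $\alpha>0$, comparing the factors shows that
$$P_p(qx,a)\;=\;(q^px+a)\,P_{p-1}(x,a)\qquad\mbox{and}\qquad\frac{1}{P_p(qx,b)}\;=\;\frac{q^{-p}x+b}{P_{p+1}(x,b)}\cdot$$
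Multiply these identities and use ${\rm Im}\left[(q^px+a)(q^{-p}x+b)\right]=(b-a)\,x\sin p\theta$.
\end{proof}

\subsection{Counting zeroes}

Only the case $p=2$ of the following statement is needed for the theorem, but the induction passes through the larger values.

\begin{Prop}
Let $m\ge 1$ and $p\ge 2$ be integers such that
\begin{equation}
\label{Hyp}
(m+p-2)\,\alpha<1\qquad\mbox{or}\qquad\alpha\in\{1/p,\,1/(p+1),\ldots\}.
\end{equation}
If $y_1,\ldots,y_m$ are positive and distinct, and $c_1,\ldots,c_m$ are real and not all zero, then
$$F(x)\;=\;\sum_{j=1}^m\frac{c_j}{P_p(x,y_j)}$$
satisfies $Z(F)\le m-1$.
\end{Prop}

\begin{proof}
By \eqref{Hyp} we have $(p-1)\alpha<1$, so that the denominators are positive on $(0,+\infty)$. We use induction on $m$, for all $p$ simultaneously. The case $m=1$ is obvious. Let $m\ge 2$, and relabel the terms so that $c_1\neq 0$. Now \eqref{Hyp} forces $p\alpha\le 1$.

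Suppose first $p\alpha=1$. By (i), we have $F(x)=G(x^p)$ with $G(u)=\sum c_j/(u+y_j^p)$. The rational function $G$ is not identically zero since it has a pole at $-y_1^p$, and its numerator has degree at most $m-1$. Hence $Z(F)\le m-1$.

Suppose next $p\alpha<1$, and set $f(x)=P_p(x,y_m)F(x)$. This real rational function is finite at infinity and, by (ii), it has no pole in $S$. Lemma \ref{Quot} gives
$$\Dq f(x)\;=\;U_p\,P_{p-1}(x,y_m)\,\sum_{j=1}^{m-1}\frac{c_j\,(y_j-y_m)}{P_{p+1}(x,y_j)}\cdot$$
The factor in front of the sum is positive, the coefficient $c_1(y_1-y_m)$ is non-zero, and the pair $(m-1,p+1)$ satisfies \eqref{Hyp} because $\alpha\neq 1/p$. The induction hypothesis yields $Z(\Dq f)\le m-2$, and Lemma \ref{Rolle} shows that $Z(F)=Z(f)\le m-1$.
\end{proof}

\subsection{End of the proof}

Assume \eqref{Cond} and let $1\le m\le n$. Then \eqref{Hyp} holds with $p=2$. If we had $D_m(X,Y)=0$ for some $X,Y\in\Cm$, a non-trivial combination $\sum_{j=1}^m c_j\Ka(x,y_j)$ would vanish at the $m$ points $x_1,\ldots,x_m$, contradicting the Proposition. Thus the continuous function $D_m$ has no zero on the connected set $\Cm\times\Cm$, and by Lemma \ref{Sign} it is positive there. This proves Part (c).

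Finally, \eqref{Cond} holds for all $n\ge 2$ if and only if $\alpha\in\{0\}\cup\{1/2,1/3,\ldots\}$. This condition is therefore necessary for $\SR_\infty$ by Part (b), and sufficient for $\STP_\infty$ by Part (c). Since $\STP_\infty\Rightarrow\SR_\infty$, Part (a) follows. \qed

\begin{Rq}
The induction explains the two alternatives in \eqref{Cond}. At each step the outermost poles move by an angle $\pi\alpha$ towards the sector $S$. If $\alpha<1/n$, they stay outside $S$ during the $n-1$ applications of Lemma \ref{Rolle}. If $1/\alpha$ is an integer, they land exactly on $\partial S$, and at that moment the kernel has become $1/(x^p+y^p)$, for which no further step is needed.
\end{Rq}

\end{document}
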